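# SEMIGROUPOIDS AND ONE-SIDED NUCLEARITY OF SEMIGROUP C\*-ALGEBRAS

Claude

*Autonomous unpublished manuscript*

**Abstract.** To a free action of a group $G$ on a partially ordered set with conditional joins we attach a semigroupoid with least common multiples, and then a quasi-lattice ordered monoid $P$. We show that the C\*-algebra of $P$ is nuclear precisely when $G$ acts amenably on the ideals of the ordered set. It follows that there is a monoid whose right C\*-algebra is the Cuntz algebra $\mathcal O_\infty$ and whose left C\*-algebra is not even exact. It also follows that, for every countable group $G$, there is a monoid with nuclear left and right C\*-algebras which embeds only in groups containing $G$. A similar argument shows that the right C\*-algebra of Thompson's monoid is $\mathcal O_\infty$, while its left C\*-algebra is not nuclear.

## 1. Introduction

In [E] a semigroupoid with least common multiples is turned into an inverse semigroup, then into a groupoid of germs, and finally into a C\*-algebra. Since this procedure is based on divisibility, it involves a choice of side. For a submonoid $P$ of a group the two choices lead to the C\*-algebras $C^*_\lambda(P)$ and $C^*_\rho(P)$, generated by the isometries of left and of right translation on $\ell^2(P)$.

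When $P$ is a group these algebras are isomorphic, and they are nuclear exactly when $P$ is amenable. One would like to know how much of this survives for monoids. If $P$ embeds in some amenable group then both algebras are nuclear [CELY, 5.6.44]. The usual sufficient conditions for nuclearity also go through homomorphisms into amenable groups [LR], [HNSY]. Li asked in [CELY, Section 5.11] whether nuclearity conversely yields an embedding in an amenable group. This was recently answered by Dor-On and Li [DL], who constructed a weakly quasi-lattice ordered counterexample.

One might still hope that nuclearity yields an embedding in a group with some weaker property, such as exactness, or that it passes from one side to the other. We will see that neither is the case. Let us say that $P$ *forces* a group $G$ if every group containing a copy of $P$ contains a copy of $G$. Our results are as follows.

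- For every nontrivial countable torsion-free group $G$ there is a monoid $P$ such that $C^*_\rho(P)\simeq\mathcal O_\infty$, while $C^*_r(G)$ is a quotient of a subalgebra of $C^*_\lambda(P)$ (Theorem 8.2). So one side may be $\mathcal O_\infty$ and the other non-exact, and Nica's amenability is a one-sided property.
- Every countable group is forced by a monoid for which both algebras are nuclear (Theorem 7.2). There is a finitely presented such monoid which forces a non-abelian free group.
- Thompson's monoid $F^+$ satisfies $C^*_\rho(F^+)\simeq\mathcal O_\infty$, although $C^*_\lambda(F^+)$ is not nuclear and $F^+$ embeds in no amenable group (Theorem 4.3).

The monoids in the first two results are quasi-lattice ordered on both sides, in Nica's original sense [N]. They come from a single construction, for which nuclearity is characterized in Theorem 6.2.

Several ingredients are borrowed. Universal monoids of categories and their normal forms go back to Higgins. Dehornoy and Wehrung [DW], [W] used them to build monoids with good divisibility properties out of simplicial complexes with arbitrary fundamental group. Our use of finite subsets of a group is modelled on the Birget–Rhodes expansion [BR], and averaging over the initial segments of a path is a standard way of proving amenability. The negative assertions about $F^+$ depend on the recent theorem that Thompson's group $F$ is not amenable [O], [KL]. The other results do not.

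We should also say where we fall short. The deepest question in this circle is whether $C^*_\lambda(F^+)$ is exact, that is, whether $F$ is an exact group. We have not been able to decide it.

Section 3 collects what we need about groupoids, and Section 4 treats Thompson's monoid. The general construction occupies Sections 5 and 6, and it is applied in the last two sections.

## 2. A first example

Consider the nonempty finite subsets of a group $G$, ordered by inclusion. Any two of them have an upper bound, so going up one eventually exhausts $G$. The resulting point at infinity is fixed by every translation, and hence $G$ appears as an isotropy group. Going down, on the other hand, one stops after finitely many steps. No point at infinity is reached and $G$ is never seen.

Passing from a monoid to its opposite will amount to reversing this order. Our task is to build a monoid whose groupoid consists of these points at infinity, and of nothing else which could obstruct amenability.

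## 3. The groupoid of a monoid

**3.1. Standing Hypothesis.** $H$ is a countable group, and $P$ is a submonoid with $P\cap P^{-1}=\{1\}$, such that $pP\cap qP$ is either empty or of the form $mP$, for all $p,q\in P$.

We write $p\mid q$ when $q\in pP$, so the element $m$ above is the least common multiple of $p$ and $q$. The algebra $C^*_\lambda(P)$ is generated by the isometries $\lambda_p\delta_q=\delta_{pq}$. Inversion shows that $C^*_\rho(P)\simeq C^*_\lambda(P^{-1})$.

**3.2. Definition.** A *filter* is a nonempty set $\xi\subseteq P$ which contains the divisors of its elements, and contains a common multiple of any two of them. The set of all filters, a closed subset of $\{0,1\}^P$, is denoted $\Omega$. The *principal* filter $\langle p\rangle$ is the set of divisors of $p$.

For $p\in P$ let $p\xi$ be the set of divisors of the elements $pu$, with $u\in\xi$. Then $\xi\mapsto p\xi$ is a homeomorphism from $\Omega$ onto the clopen set $\Omega_p=\{\xi:p\in\xi\}$. These maps extend to a partial action of $H$. Namely, $h\xi$ is defined when $h=pq^{-1}$ and $\xi=q\eta$, for some $p,q\in P$ and $\eta\in\Omega$, and then $h\xi=p\eta$. We let $\mathcal G=H\ltimes\Omega$ be the associated étale groupoid.

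The following known results will be used.

**3.3. Theorem.**

(i) [CELY, 5.6.41] *One has $C^*_\lambda(P)\simeq C^*_r(\mathcal G)$.*

(ii) [BO, 5.6.18], [Re2] *Let a countable group $K$ act partially on a second countable, locally compact Hausdorff space $Y$. Then $C^*_r(K\ltimes Y)$ is nuclear if and only if $K\ltimes Y$ is amenable. This holds if and only if there are Borel maps $\mu_n:Y\to\mathrm{Prob}(K)$ such that $h^{-1}y$ is defined for every $h$ in the support of $\mu_n(y)$, and*
$$\|\mu_n(hy)-h\mu_n(y)\|_1\to0$$
*whenever $hy$ is defined.*

(iii) [Tu] *The C\*-algebra of a second countable amenable Hausdorff étale groupoid satisfies the UCT.*

(iv) (Kirchberg, Phillips [Ph]) *A unital, separable, nuclear, simple, purely infinite C\*-algebra satisfying the UCT is isomorphic to $\mathcal O_\infty$, provided $K_1=0$ and $K_0$ is freely generated by the class of the unit.*

**3.4. Remark.** When applying (3.3.ii) to $\mathcal G$ it suffices to check the limit for $h\in P$. In fact, if $h=pq^{-1}$ and $\xi=q\eta$, then
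$$\|\mu_n(h\xi)-h\mu_n(\xi)\|_1\le\|\mu_n(p\eta)-p\mu_n(\eta)\|_1+\|q\mu_n(\eta)-\mu_n(q\eta)\|_1 .$$
The support condition holds, in particular, if $\mu_n(\xi)$ is supported in $\xi$.

Our measures will often arise as follows. Suppose we are given elements $c_j(\xi)\in\xi$, for $j\geq1$, and that for each $p$ and $\xi$ there is an integer $k$ such that
$$c_{j+k}(p\xi)=p\,c_j(\xi)\quad\text{for all large } j.\tag{3.4.1}$$
Then $\mu_n(\xi)=\frac1n\sum_{j=1}^n\delta_{c_j(\xi)}$ satisfies the required limit, since all but boundedly many terms cancel.

Criteria of the next kind are well known, see [CELY], [LOS].

**3.5. Proposition.** *Suppose that $P\neq\{1\}$, and that for every finite set $Z\subseteq P\setminus\{1\}$ some $p\in P$ has no common multiple with any member of $Z$. Then $C^*_\lambda(P)$ is simple and purely infinite.*

*Proof.* Taking least common multiples one sees that the sets
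$$U=\{\xi: a\in\xi,\ az\notin\xi \text{ for all } z\in Z\},$$
with $a\in P$ and $Z\subseteq P\setminus\{1\}$ finite, form a basis for $\Omega$. Each $U$ contains $\langle a\rangle$, whose isotropy is trivial because $h\langle a\rangle=\langle ha\rangle$. So $\mathcal G$ is topologically principal.

Choose $p$ as in the statement and put $q=ap$. Then $\Omega_q\subseteq U$, so every orbit meets $U$ and $\mathcal G$ is minimal. For $u\in P\setminus\{1\}$, the element $quq^{-1}$ maps $\Omega_q$ onto its proper subset $\Omega_{qu}$, so $\mathcal G$ is locally contracting. These three properties imply that $C^*_r(\mathcal G)$ is simple [Re1, II.4.6] and purely infinite [AD, 2.4]. $\square$

**3.6. Proposition.** *Let $K$ be a subgroup of $H$, all of whose elements fix a filter $\xi$. Then $C^*_r(K)$ is a quotient of a subalgebra of $C^*_\lambda(P)$. If $C^*_\lambda(P)$ is nuclear then $K$ is amenable, and if it is exact then $K$ is exact.*

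*Proof.* Since $K\ltimes\Omega$ is an open subgroupoid of $\mathcal G$, its reduced C\*-algebra is a subalgebra of $C^*_r(\mathcal G)$. Restriction to the closed invariant set $\{\xi\}$ maps it onto $C^*_r(K)$. The last sentence follows because isotropy groups of amenable groupoids are amenable, and because exactness passes to subalgebras and quotients [BO]. $\square$

## 4. Thompson's monoid

Recall that
$$F^+=\langle x_0,x_1,\ldots \;:\; x_jx_i=x_ix_{j+1}\text{ for } i<j\rangle$$
is a submonoid of Thompson's group $F$, and that $F=F^+(F^+)^{-1}$.

We use its standard description by forests [Be]. A *forest* is a sequence of finite rooted ordered binary trees, all but finitely many of them trivial. Its roots and its leaves are each numbered $0,1,2,\ldots$ from left to right. In $F^+$ the product $pq$ is obtained by gluing the $i$-th root of $q$ to the $i$-th leaf of $p$, for every $i$.

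**In this section $Q$ denotes the opposite monoid, identified with $(F^+)^{-1}\subseteq F$.**

So in $Q$ the product $pq$ glues the $i$-th root of $p$ to the $i$-th leaf of $q$. The leaves below an internal vertex of $p$ form an interval of integers. We let $N(p)$ be the finite set of these intervals. It determines $p$, and any two of its members are nested or disjoint. One has
$$N(pq)=N(p)\cup\{\hat J:J\in N(q)\},\tag{4.1}$$
where $\hat J$ is the set of leaves of the trees of $p$ whose roots lie in $J$.

**4.2. Lemma.** *In $Q$ one has $p\mid q$ if and only if $N(p)\subseteq N(q)$. The sets $N(p)$, for $p\mid q$, are precisely the subsets of $N(q)$ which are downward closed under inclusion. Consequently $Q$ satisfies (3.1).*

*Proof.* If $p\mid q$ then $N(p)\subseteq N(q)$ by (4.1). Suppose conversely that $N(p)\subseteq N(q)$, and let $J\in N(p)$. A binary tree with $|J|$ leaves has $|J|-1$ internal vertices. So $N(p)$ and $N(q)$ each have exactly $|J|-1$ members contained in $J$, and hence $N(p)$ is downward closed in $N(q)$.

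Given any downward closed subset of $N(q)$, cutting $q$ just above the corresponding vertices gives a factorization $q=p'u$, where $N(p')$ is that subset. This proves the first two assertions.

If $p$ and $p'$ divide $q$, then $N(p)\cup N(p')$ is downward closed in $N(q)$, and it defines their least common multiple. $\square$

**4.3. Theorem.** *The algebra $C^*_\rho(F^+)$ is isomorphic to $\mathcal O_\infty$. On the other hand $C^*_\lambda(F^+)$ is not nuclear, and $F^+$ embeds in no amenable group.*

*Proof.* We begin with the nuclearity of $C^*_\rho(F^+)\simeq C^*_\lambda(Q)$. For a filter $\xi$ in $Q$ let $N(\xi)=\bigcup_{q\in\xi}N(q)$. The members of $N(\xi)$ contained in $[0,j]$ are finite in number, so they all belong to $N(q)$ for a single $q\in\xi$, and they form a downward closed subset of it. By (4.2) they define an element $c_j(\xi)\in\xi$. The map $c_j$ is locally constant, since only finitely many forests have all their intervals in $[0,j]$.

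Let $p\in Q$ and $k=|N(p)|$. Take $j$ so large that every nontrivial tree of $p$ has its root in $[0,j]$. The trees with roots in $[0,j]$ then have exactly the leaves $0,\ldots,j+k$. So all members of $N(p)$ lie in $[0,j+k]$, and
$$\hat J\subseteq[0,j+k]\iff J\subseteq[0,j].$$
By (4.1) we get $c_{j+k}(p\xi)=p\,c_j(\xi)$. Hence, by (3.3) and (3.4), the algebra is nuclear and satisfies the UCT.

Next let $Z\subseteq Q\setminus\{1\}$ be finite. There is an $m$ such that each $N(z)$, for $z\in Z$, contains an interval $\{i,i+1\}$ with $i<m$. Let $p$ be the forest with
$$N(p)=\{[j,m+1]:0\le j\le m\}.$$
The intervals $\{i,i+1\}$ and $[i+1,m+1]$ are neither nested nor disjoint, so $p$ has no common multiple with any $z\in Z$. By (3.5) the algebra is simple and purely infinite.

The group $F$ has the Haagerup property [Fa], so it satisfies the Baum–Connes conjecture with coefficients [HK]. For a monoid satisfying (3.1) inside such a group, the unital inclusion of $\mathbb C$ in its left C\*-algebra induces an isomorphism in K-theory [Li]. Now (3.3.iv) gives $C^*_\lambda(Q)\simeq\mathcal O_\infty$.

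In $F^+$ any two forests have a least common multiple, namely their union. So $F^+$ is itself a filter, fixed by all of $F$. Since $F$ is not amenable [O], (3.6) shows that $C^*_\lambda(F^+)$ is not nuclear.

Finally, an injective homomorphism from $F^+$ to a group extends to $F$, which has the same presentation. The extension is injective because $F=F^+(F^+)^{-1}$. So $F^+$ forces $F$. $\square$

## 5. The monoid associated to an ordered set

**From now on we fix a countable group $G$, acting freely by order automorphisms on a nonempty countable partially ordered set $D$. We assume that any two elements $a,b\in D$ with an upper bound have a least upper bound $a\vee b$.**

Choose a representative $\bar a$ in each orbit $Ga$, and write $a=g_a\bar a$. Let $\mathbb F$ be the free group with one generator $t_{\bar a}$ for each orbit, and put
$$H=G*\mathbb F,\qquad w(a)=g_at_{\bar a},\qquad [a,b]=w(a)^{-1}w(b).$$
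Then $w(ga)=g\,w(a)$, so that
$$[ga,gb]=[a,b],\qquad [a,b][b,c]=[a,c],\qquad [a,a]=1 .$$

**5.1. Definition.** A *block* is an element $f=[a,b]$ with $a\neq b$. Its *range* and *source* are the orbits $\mathsf r(f)=Ga$ and $\mathsf d(f)=Gb$. It is *positive* if $a<b$. A product of blocks $f_1\cdots f_n$ is *reduced* if $\mathsf d(f_i)\ne\mathsf r(f_{i+1})$ for all $i<n$. We let $P=P(D)$ be the submonoid of $H$ generated by the positive blocks.

These notions are well defined by the next result.

**5.2. Lemma.** *A block $[a,b]$ determines the pair $(a,b)$ up to translation by $G$. Every product of blocks equals a unique reduced product, and it lies in $P$ if and only if all blocks of that reduced product are positive.*

*Proof.* Regard $H$ as the free product of $G$ and the cyclic groups $\langle t_{\bar a}\rangle$. We have
$$[a,b]=t_{\bar a}^{-1}\,(g_a^{-1}g_b)\,t_{\bar b},$$
and the middle factor is nontrivial if $\bar a=\bar b$ and $a\ne b$. So, once trivial middle factors are omitted, a reduced product of blocks is a reduced word in the free product. The blocks can be read off from this word, each one starting at a letter $t^{-1}$. This gives the first assertion, and uniqueness.

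If $\mathsf d(f)=\mathsf r(f')$ we may write $f=[a,b]$ and $f'=[b,c]$. Then $ff'=[a,c]$ is either $1$ or a block, and it is a positive block if $f$ and $f'$ are positive. Repeating this step gives the remaining assertions. $\square$

In the language of [E], the positive blocks form a categorical semigroupoid, the product $ff'$ being defined when $\mathsf d(f)=\mathsf r(f')$. By (5.2), $P$ is its universal monoid. That is, $P$ is presented by the positive blocks, subject to the relations $[a,b][b,c]=[a,c]$.

We also see that $P\cap P^{-1}=\{1\}$, and that reversing the order of $D$ replaces $P$ by $P^{-1}$.

The number of blocks in the reduced form of $p$ will be called its *length* $|p|$. To multiply two reduced products one first cancels mutually inverse blocks at the junction. One then merges the two blocks which have become adjacent, if the source of the first is the range of the second. No cancellation occurs within $P$, and so we have:

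**5.3. Lemma.** *Let $p=f_1\cdots f_n$ and $q=f'_1\cdots f'_m$ be reduced products of positive blocks, with $n\geq1$. Then $p\mid q$ if and only if $n\le m$, $f_i=f_i'$ for $i<n$, and $f_n=[a,b]$, $f'_n=[a,c]$, for some $a<b\le c$.*

**5.4. Proposition.** *For every $x\in H$, the set $P\cap xP$ is either empty or of the form $mP$, with $m\in P$. That is, $(H,P)$ is quasi-lattice ordered, and in particular (3.1) holds.*

*Proof.* Assume that $P\cap xP\ne\emptyset$, so that $x$ is a product of blocks. If $x\in P$ take $m=x$. Otherwise let $x=e_1\cdots e_n$ be reduced, let $e_i=[a,b]$ be its first non-positive block, and put
$$p=e_1\cdots e_{i-1}\in P,\qquad q=(e_{i+1}\cdots e_n)^{-1}.$$

Suppose that $u\in P$ and $xu\in P$. In the reduction of $xu$ the block $e_i$ must be cancelled or merged, so $e_{i+1},\ldots,e_n$ are all cancelled. Therefore $q\in P$, and
$$u=q\,[b,c]\,u',\qquad b<c,\quad u'\in P.$$
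If $e_i$ is cancelled then $c=a$. If it is merged then $[a,c]$ occurs in the reduced form of $xu$, so $a<c$. In both cases $a\vee b$ exists, and
$$xu=p\,[a,c]\,u'=m\,[a\vee b,c]\,u',\qquad\text{where } m=p\,[a,a\vee b].$$
So $P\cap xP\subseteq mP$. Conversely $m=xq[b,a\vee b]$ lies in $P\cap xP$.

That this property is equivalent to Nica's definition is [CL, Lemma 7]. It implies (3.1) because $pP\cap qP=p(P\cap p^{-1}qP)$. $\square$

Suppose, in addition, that any two elements of $D$ with a lower bound have a greatest one. Then $(H,P^{-1})$ is quasi-lattice ordered as well, and we say that $P$ is *doubly quasi-lattice ordered*.

## 6. Ideals and nuclearity

**6.1. Definition.** An *ideal* of $D$ is a nonempty, downward closed, upward directed subset. The space of all ideals, topologized as a subset of $\{0,1\}^D$, is denoted $\hat D$.

Since $\hat D\cup\{\emptyset\}$ is closed, $\hat D$ is locally compact, and $G$ acts on it. For $a\in I\in\hat D$, the set
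$$\xi(a,I)=\{[a,b]: a\le b\in I\}$$
is a filter in $P$, by (5.3). For $g\in G$ and $a,a'\in I$ one has
$$\xi(ga,gI)=\xi(a,I),\qquad \xi(a,I)=[a,a']\,\xi(a',I).\tag{6.1.1}$$
The second formula is clear when $a\le a'$. In general one compares both filters with $\xi(a\vee a',I)$.

Here is our main tool.

**6.2. Theorem.** *The algebra $C^*_\lambda(P)$ is nuclear if and only if the action of $G$ on $\hat D$ is amenable.*

*Proof.* Fix an enumeration of $D$, and let $\beta(I)$ be the first element of the ideal $I$. This is a Borel map.

Suppose first that the action is amenable. Let $m_n:\hat D\to\mathrm{Prob}(G)$ be as in (3.3.ii), and let $\nu_n(I)$ be the image of $m_n(I)$ under the map
$$g\mapsto g\,\beta(g^{-1}I).$$
Then $\nu_n(I)$ is a probability measure on $I$. For $h\in G$, the measures $\nu_n(hI)$ and $h\nu_n(I)$ are the images of $m_n(hI)$ and $hm_n(I)$ under one and the same map. Therefore
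$$\|\nu_n(hI)-h\nu_n(I)\|_1\to0 .\tag{6.2.1}$$

We split $\Omega$ into three Borel sets. Each of them is invariant, because $|u|\le|qu|\le|q|+|u|$ and $q\langle u\rangle=\langle qu\rangle$. On each we define $\mu_n$ and verify the conditions of (3.4).

*Case 1: $\xi=\langle p\rangle$ is principal.* Take $\mu_n(\xi)=\delta_p$. This is exactly equivariant.

*Case 2: $\xi$ has elements of arbitrarily large length.* By (5.3), all elements of $\xi$ of length greater than $j$ have the same first $j$ blocks. Let $c_j(\xi)\in\xi$ be the product of these blocks.

Multiplying on the left by $q\in P$ prefixes the blocks of $q$, possibly merging the last of them with $c_1(\xi)$, and leaves the other blocks alone. So (3.4.1) holds with $k=|q|$ or $k=|q|-1$, and we take the averages described in (3.4).

*Case 3: $\xi$ is not principal, and its elements have bounded length.* Every element of $\xi$ divides one of maximal length. By (5.3), those of maximal length have reduced forms $p\,[a,b]$, in which $p$ and the orbit $Ga$ are always the same. Take $a$ to be the chosen representative of its orbit. The elements $b$ which occur then form a directed set, and we let $I$ be its downward closure.

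Thus $\xi=p\,\xi(a,I)$, and the triple $(p,a,I)$ is a Borel function of $\xi$. Define
$$\mu_n(\xi)=\sum_{b\in I}\nu_n(I)(b)\ \delta_{p[a,b]} .$$
If $b\in I$ then $\xi=p[a,b]\,\xi(b,I)$ by (6.1.1), so the support condition holds.

Let $q\in P\setminus\{1\}$. If $p\neq1$, or if the last block of $q$ does not have source $Ga$, then the triple of $q\xi$ is $(qp,a,I)$, and $\mu_n(q\xi)=q\mu_n(\xi)$.

Otherwise $p=1$, and $q=q'[a',a]$, where $[a',a]$ is the last block of $q$. The triple of $q\xi$ is then $(q',ha',hI)$, where $h\in G$ moves $a'$ to the representative of its orbit. Since $q'[ha',hb]=q[a,b]$ for every $b$, we obtain
$$\|\mu_n(q\xi)-q\mu_n(\xi)\|_1\le\|\nu_n(hI)-h\nu_n(I)\|_1,$$
which tends to zero by (6.2.1).

This covers all cases, so $C^*_\lambda(P)$ is nuclear by (3.3).

Conversely, suppose that $C^*_\lambda(P)$ is nuclear, and let $\mu_n:\Omega\to\mathrm{Prob}(H)$ be as in (3.3.ii). For $a\in I\in\hat D$ put
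$$\sigma_n(a,I)=w(a)\,\mu_n(\xi(a,I)).$$
By (6.1.1) we have, for $g\in G$ and $a,a'\in I$,
$$\sigma_n(ga,gI)=g\,\sigma_n(a,I),\qquad \|\sigma_n(a,I)-\sigma_n(a',I)\|_1\to0 .$$
Let $m_n(I)$ be the image of $\sigma_n(\beta(I),I)$ under the homomorphism $H\to G$ which fixes $G$ and kills $\mathbb F$. The two properties above give $\|m_n(gI)-gm_n(I)\|_1\to0$. So the action is amenable by (3.3.ii). $\square$

**6.3. Corollary.** *If $D$ has no infinite strictly increasing sequence, then $C^*_\lambda(P)$ is nuclear, whatever the group $G$.*

*Proof.* Every ideal $I$ has a largest element $a$. The map $m_n(I)=\delta_{g_a}$ is Borel and equivariant. $\square$

## 7. Forcing a group

Although $G$ plays no role in (6.3), the monoid may well remember it. Recall that the *order complex* of $D$ is the simplicial complex of its finite chains.

**7.1. Proposition.** *Suppose that the order complex of $D$ is connected and simply connected, and let $\varphi$ be an injective homomorphism from $P$ to a group $K$. Then there is a homomorphism $\psi:G\to K$ with the following property: if $g\ne1$, and $a$ and $ga$ have an upper bound for some $a\in D$, then $\psi(g)\ne1$.*

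*Proof.* The elements $\varphi([a,b])$, for $a\le b$, form a $K$-valued cocycle on the order complex. By hypothesis there is then a map $v:D\to K$, unique up to left multiplication by a constant, such that
$$\varphi([a,b])=v(a)^{-1}v(b)\qquad(a\le b).$$
For $g\in G$, the map $a\mapsto v(ga)$ has the same property. So $v(ga)=\psi(g)v(a)$ for some $\psi(g)\in K$, and $\psi$ is clearly a homomorphism.

Let $b$ be an upper bound of $a$ and $ga$, with $g\ne1$. Then $[a,b]$ and $[ga,b]$ are distinct elements of $P$. Since $\varphi$ is injective, $v(a)\ne v(ga)$. $\square$

**7.2. Theorem.** *For every countable group $\Gamma$ there is a countable, doubly quasi-lattice ordered monoid $P$ which forces $\Gamma$, and for which both $C^*_\lambda(P)$ and $C^*_\rho(P)$ are nuclear. If $\Gamma$ embeds in an infinite, finitely presented simple group, then $P$ may be taken finitely presented.*

*Proof.* Every countable group embeds in a countable simple group [LS, IV.3.4]. So we may choose an infinite countable simple group $G\supseteq\Gamma$, finitely presented in the situation of the last sentence. Since $G$ is not abelian, it has an element $g_0$ with $g_0^2\ne1$.

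Choose a countable connected simplicial complex of dimension at most two with fundamental group $G$, finite if $G$ is finitely presented. Let $\Sigma_0$ be its universal cover. Then $G$ acts freely on the simplices of $\Sigma_0$, and no edge joins two vertices in the same orbit.

Fix a vertex $y$ and a simple edge path $\gamma$ from $y$ to $g_0y$. For each $g\in G$, add the edge $\{gy,gg_0y\}$. Also add a cone, with a new apex, over the cycle formed by this edge and $g\gamma$. The new edges are distinct because $g_0^2\ne1$.

The resulting complex $\Sigma$ deformation retracts onto $\Sigma_0$, so it is connected and simply connected. The group $G$ still acts freely on its simplices.

Let $D$ be the set of nonempty simplices of $\Sigma$, ordered by inclusion. Two simplices with an upper bound have their union as least upper bound. Two with a lower bound have their intersection as greatest lower bound. So $P=P(D)$ is doubly quasi-lattice ordered. Chains in $D$ have at most three elements, so (6.3), applied to $D$ and to its opposite, shows that both algebras are nuclear.

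The order complex of $D$ is the barycentric subdivision of $\Sigma$, and the vertices $y$ and $g_0y$ have an upper bound in $D$. So if $P$ embeds in a group $K$, (7.1) gives a homomorphism $\psi:G\to K$ with $\psi(g_0)\ne1$. As $G$ is simple, $\psi$ is injective, and $K$ contains a copy of $\Gamma$.

When the initial complex is finite, there are only finitely many orbits of chains in $D$. The presentation of $P$ given after (5.2) is then finite. $\square$

Thompson's group $V$ is infinite, simple and finitely presented, and it contains a non-abelian free group. Using it for the second assertion below, we get:

**7.3. Corollary.** *Let $\mathcal C$ be a class of groups closed under isomorphisms and subgroups. If every countable, doubly quasi-lattice ordered monoid with nuclear left and right C\*-algebras embeds in a member of $\mathcal C$, then $\mathcal C$ contains every countable group. Moreover, some finitely presented monoid of this kind embeds in no amenable group.*

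## 8. Left and right

We now return to the example of Section 2.

**In this section $G$ is a nontrivial countable torsion-free group, and $D$ is the set of its nonempty finite subsets, ordered by inclusion.**

The action by left translation is free, because an element preserving a nonempty finite set has finite order. Unions and nonempty intersections show that $P=P(D)$ is doubly quasi-lattice ordered.

We write $Q=P^{-1}$ for the monoid of the opposite order. Its positive blocks are the $[a,b]$ with $a\supsetneq b$. Notice that there are infinitely many orbits in $D$, and that each is the range of only finitely many positive blocks of $Q$.

**8.1. Proposition.** *One has $C^*_\lambda(Q)\simeq\mathcal O_\infty$.*

*Proof.* By (6.3) and (3.3) the algebra is nuclear and satisfies the UCT. Given finitely many elements of $Q\setminus\{1\}$, pick a positive block whose range differs from the ranges of their first blocks. By (5.3) it has no common multiple with any of them. So the algebra is simple and purely infinite, by (3.5). It remains to compute its K-theory.

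Below, $f$ and $g$ run over the positive blocks of $Q$. Define a partial isometry $s_f$ on $\ell^2(Q)$ by $s_f\delta_u=\delta_{fu}$, if $u=1$ or the first block of $u$ has range different from $\mathsf d(f)$, and by $s_f\delta_u=0$ otherwise.

The projection $p_f=s_fs_f^*$ corresponds to the elements whose first block is $f$, so the $p_f$ are pairwise orthogonal. Moreover
$$s_f^*s_f=1-\sum_{\mathsf r(g)=\mathsf d(f)}p_g,\qquad \lambda_f=s_f+\sum_{\mathsf r(g)=\mathsf d(f)}s_{fg}s_g^*,\tag{8.1.1}$$
both sums being finite. The first sum is the supremum of the commuting projections $\lambda_g\lambda_g^*$, for $\mathsf r(g)=\mathsf d(f)$. So $s_f=\lambda_fs_f^*s_f$ belongs to $C^*_\lambda(Q)$, and by (8.1.1) the $s_f$ generate this algebra.

Let $A(f,g)=1$ if $\mathsf d(f)\ne\mathsf r(g)$, and $A(f,g)=0$ otherwise. We claim that the $s_f$ satisfy the Exel–Laca relations [EL1] for $A$. By (8.1.1) the projections $q_f=s_f^*s_f$ commute, and $q_fp_g=A(f,g)p_g$. The remaining relation asks, for finite sets of blocks $X$ and $Y$, that
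$$\prod_{f\in X}q_f\prod_{f\in Y}(1-q_f)=\sum_g\Big(\prod_{f\in X}A(f,g)\prod_{f\in Y}\big(1-A(f,g)\big)\Big)p_g$$
whenever only finitely many coefficients on the right are nonzero. Each row of $A$ has only finitely many zeros, so this requires $Y\neq\emptyset$. In that case the relation follows from (8.1.1), and the claim is proved.

The matrix $A$ is infinite and irreducible. Indeed, given $f$ and $g$, any block $e=[a,b]$ with $|b|$ large enough has $A(f,e)=A(e,g)=1$. So the Exel–Laca algebra $\mathcal O_A$ is simple [EL1], and therefore $C^*_\lambda(Q)\simeq\mathcal O_A$.

Let $R$ be the ring of integer valued functions on the set of positive blocks generated by the point masses $\delta_f$ and the rows of $A$. By [EL2], the groups $K_0(\mathcal O_A)$ and $K_1(\mathcal O_A)$ are the cokernel and the kernel of
$$T:\bigoplus_f\mathbb Z\delta_f\to R,\qquad T\delta_f=\delta_f-A(f,\cdot),$$
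with $[p_f]$ corresponding to $\delta_f$. In our case $R=\mathbb Z1\oplus\bigoplus_f\mathbb Z\delta_f$, the class of the unit corresponds to $1$, and
$$T\delta_f=-1+\delta_f+\sum_{\mathsf r(g)=\mathsf d(f)}\delta_g .$$

In the last sum, the sets in the orbit $\mathsf d(g)$ have fewer elements than those in $\mathsf d(f)$. Hence, modulo $\mathbb Z1$, the map $T$ is the identity plus a locally nilpotent map, and so it is bijective onto $R/\mathbb Z1$. Thus $K_1=0$, and $K_0$ is freely generated by the class of the unit. We conclude by (3.3.iv). $\square$

We can now prove the main result.

**8.2. Theorem.** *For every nontrivial countable torsion-free group $G$ there is a countable, doubly quasi-lattice ordered monoid $P$, contained in the free product of $G$ and a free group, such that:*

(i) *$C^*_\rho(P)\simeq\mathcal O_\infty$;*

(ii) *$C^*_\lambda(P)$ is nuclear if and only if $G$ is amenable;*

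(iii) *$C^*_r(G)$ is a quotient of a subalgebra of $C^*_\lambda(P)$;*

(iv) *$P$ forces $G$.*

*Proof.* Take $P=P(D)$. Point (i) is (8.1).

Since $D$ is directed, it is itself an ideal, and it is fixed by $G$. So the action on $\hat D$ is amenable if and only if $G$ is amenable, and (ii) follows from (6.2).

Fix $a\in D$. By (6.1.1), for every $g\in G$,
$$[a,ga]\,\xi(a,D)=[a,ga]\,\xi(ga,D)=\xi(a,D).$$
So the subgroup $w(a)^{-1}Gw(a)=\{[a,ga]:g\in G\}$ fixes a filter, and (iii) follows from (3.6).

The order complex of a directed set is contractible, and any two elements of $D$ have an upper bound. Hence the homomorphism provided by (7.1) is injective, which proves (iv). $\square$

**8.3. Corollary.** *There is a doubly quasi-lattice ordered monoid whose right C\*-algebra is $\mathcal O_\infty$ and whose left C\*-algebra is not exact.*

*Proof.* There is a closed aspherical manifold whose fundamental group $G$ coarsely contains an expander [Sa]. This group is torsion-free, and it is not exact, since exact groups embed coarsely in Hilbert space [BO]. Apply (8.2), recalling that exactness passes to subalgebras and quotients. $\square$

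Recall that a quasi-lattice ordered group is *amenable* in the sense of [N] if the regular representation of its universal C\*-algebra is faithful.

**8.4. Corollary.** *There is a submonoid $P$ of a free group $H$ such that $(H,P)$ and $(H,P^{-1})$ are both quasi-lattice ordered, and only the second is amenable in Nica's sense.*

*Proof.* Apply (8.2) to the free group on two generators. The groupoid of $P^{-1}$ is amenable, so its full and reduced C\*-algebras agree, and $(H,P^{-1})$ is amenable [CELY, 5.6.44]. For a submonoid of an exact group, faithfulness of the regular representation implies nuclearity [BFS, Section 5]. Since $C^*_\lambda(P)$ is not nuclear, $(H,P)$ is not amenable. $\square$
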